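\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}

\title[Finite resolution mixing without a computer]
{Finite resolution mixing of the H\'enon attractor\\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luzzatto and Pilarczyk proved that the classical H\'enon attractor is mixing
at all resolutions coarser than $10^{-5}$ by constructing and searching a
graph with more than $161$ million vertices. We prove the same statement by
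an elementary argument whose numerical part can be checked with a pocket
calculator. We show that if pseudo-orbits from some point could not reach the
fixed point, then the widths of the sets which they fill would exceed their
own supremum. For this it suffices to follow four folds for at most
$14$ iterates.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

The H\'enon family
\[
H_{a,b}(x,y)=(1+y-ax^2,\;bx)
\]
is known to have strange attractors for a set of parameters of positive
measure with small $b$ \cite{BC}. Much less is known about the classical map
$H=H_{1.4,\,0.3}$ of \cite{Hen}. It has a transverse homoclinic point
\cite{MS}, but sinks occur at extremely close parameters \cite{GT}, and the
nature of its attractor remains open; see the discussion in \cite{PPL}.

Luzzatto and Pilarczyk \cite{LP} introduced a notion of mixing which ignores
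everything below a prescribed scale, and established it for $H$ at the scale
$10^{-5}$. Their proof, the only one we know of, computes the images of
$161{,}448{,}094$ boxes, tests the resulting graph for strong connectedness
and aperiodicity, and transfers the result to all coarser covers. Our purpose
is to prove their theorem \cite[Theorems 1 and 3]{LP} without a grid, a graph
algorithm or a program. Let $z_*$ be the fixed point of $H$ in the first
quadrant. By the attractor we mean, as in \cite{BC}, the closure of its
unstable manifold.

\begin{theorem}
\label{thm:main}
There are a bounded open set $X\subset\bR^2$ containing the attractor and an
open neighbourhood $P$ of $(1.4,0.3)$ such that, for every $(a,b)\in P$, we
have $H_{a,b}(X)\subset X$ and $H_{a,b}|_X$ is mixing at all resolutions
$>10^{-5}$.
\end{theorem}

The reason why a short calculation reaches this scale is a square root. An
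interval of length $w$ which passes through a quadratic fold retains length
about $w^2/4$ or more. The jumps allowed by the resolution add
$\eta\approx10^{-4}$ to this. If the next iterates expand by $\Lambda$, the
resulting length is at least
\[
\Lambda(w^2/4+\eta)\ \ge\ \Lambda\sqrt{\eta}\;w .
\]
Thus an expansion of about $100$ forces every small interval to grow, and
this takes only $8$ to $13$ iterates. In two dimensions one must also control
slopes. We do so by starting at a time when the width is maximal, so that the
preceding widths are bounded automatically.

Several ingredients are familiar. The passage from pseudo-orbits to paths in
the graph of a cover, and the use of a fixed point to obtain aperiodicity,
are standard; see \cite{Akin,RW}. The recovery of expansion along a critical
orbit is the binding idea of \cite{BC}, and our four folds correspond to
groups of primary homoclinic tangencies in the sense of \cite{GK}. Growth of
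horizontal size is used for a different purpose in \cite{Ou}. Solving the
H\'enon recurrence by square roots is the usual device near the
anti-integrable limit \cite{SM}.

In Section~\ref{sec:abstract} we reduce the theorem to a statement about
pseudo-orbits. Section~\ref{sec:widths} introduces the widths and the basic
inequality, and Section~\ref{sec:fold} describes orbits near the folds. In
Section~\ref{sec:num} we give the numerical estimates and complete the proof.
No result from the cited papers is needed.

\section{Abstract theory}
\label{sec:abstract}

\subsection{Covers and representations}

We recall the definitions of \cite{LP}. The set $X$ carries the Euclidean
metric. Covers $\cU$ of $X$ are finite, open and \emph{essential}: each
element contains a ball which meets no other element. A
\emph{representation} of $f\colon X\to X$ assigns to each $U\in\cU$ a family
$\cF(U)\subset\cU$ which includes all the elements meeting $f(U)$. Its
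\emph{inner resolution} is the supremum of the $d$ for which every ball of
radius $d$ in $X$ lies in an element of $\cU$. Its \emph{outer resolution} is
the largest diameter of the sets $U$ and $\bigcup\cF(U)$. It is \emph{mixing}
if, for any $U,V\in\cU$, we have $V\in\cF^n(U)$ for all large $n$.

\begin{definition}
The map $f$ is \emph{mixing at all resolutions $>\varepsilon$} if all its
representations of inner resolution $>\varepsilon$ are mixing.
\end{definition}

In \cite{LP} it is also assumed that some representation has outer resolution
$\le\varepsilon$. This holds for a Lipschitz map of a bounded planar set:
take a finite cover by small balls, remove from each of them tiny closed
balls about the other centres, and use the smallest representation.

\subsection{Reduction to pseudo-orbits}

Put $h=1.999\cdot10^{-5}$. A \emph{pseudo-orbit} is a sequence with
$|z_{i+1}-H(z_i)|<h$. Let $X$ be the set of endpoints of finite pseudo-orbits
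starting at $z_*$. It is the union of the discs $B(H(z),h)$, $z\in X$. Hence
it is open and contains the closure of the unstable manifold of $z_*$.

\begin{proposition}
\label{prop:return}
The set $X$ is bounded, and from each of its points there is a pseudo-orbit
to~$z_*$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ consist of the parameters for which $f=H_{a,b}$ satisfies
$\sup_X|f-H|<10^{-8}$. Then $P$ is open and $f(X)\subset X$. Let $\cF$
represent $f|_X$ with inner resolution $>10^{-5}$, and let $U,V\in\cU$.
Choose a point of $U$, and a point which belongs to $V$ only. By going to
$z_*$ and waiting there, we join the first to the second by pseudo-orbits
$z_0,\dots,z_n$ of every sufficiently large length $n$.

The points $f(z_{i-1})$ and $z_i$ are less than $2\cdot10^{-5}$ apart, and
their midpoint lies in $B(H(z_{i-1}),h)\subset X$. So some $U_i\in\cU$
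contains both. With $U_0=U$ we have $U_i\in\cF(U_{i-1})$, and necessarily
$U_n=V$.
\end{proof}

\begin{remark}
This bypasses the abstract theorem \cite[Theorem 2]{LP}, whose content is
that a representation $\cF_0$ of outer resolution $\le\varepsilon$ is finer
than any $\cF$ of inner resolution $>\varepsilon$. For completeness, here is
its proof in condensed form. Every set of diameter $\le\varepsilon$, in
particular every $U_0\in\cU_0$, lies in an element of $\cU$. If $U_0$
contains a point belonging to $U$ only, that element is $U$. Finally, if
$U_0\subset U$, an element containing $\bigcup\cF_0(U_0)$ meets $f(U)$, and
so belongs to $\cF(U)$.
\end{remark}

\section{Chains and widths}
\label{sec:widths}

\subsection{Chains}

From now on $b=0.3$. Let $\alpha=0.8838\ldots$ be the positive root of
$\alpha^2+0.7\alpha=1.4$. A \emph{chain} is a sequence $(x_n)_{n\in\mathbb Z}$
which equals $\alpha$ for all sufficiently negative $n$ and satisfies
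\begin{equation}
\label{eq:chain}
x_{n+1}=1.4-x_n^2+bx_{n-1}+e_n,\qquad |e_n|\le6\cdot10^{-5}.
\end{equation}
The first coordinates of a pseudo-orbit starting at $z_*$, multiplied by
$1.4$, satisfy \eqref{eq:chain} with $|e_n|<2.8h$. The next lemma therefore
shows that $X$ is bounded.

\begin{lemma}
\label{lem:bounds}
Every chain satisfies $-1.801\le x_n\le1.783$ and
\begin{gather}
x_{n-1}\le1.265-0.36x_n,\qquad x_{n+1}\le1.78-0.108x_n-x_n^2,\label{eq:T}\\
0.859\le x_{n+1}+x_n^2\le1.935.\label{eq:F}
\end{gather}
Three consecutive negative terms are followed by a term $\ge0.24$.
\end{lemma}

\begin{proof}
The inequalities $x_{n-1}+0.36x_n\le1.265$ and $x_{n-1}+0.7x_n\le1.551$ hold
at $\alpha$. On completing the square, each of them at time $n$ implies the
other at time $n+1$. This proves \eqref{eq:T}, and more precisely
$x_{n+1}\le1.7825-(x_n+0.054)^2$.

Shift time so that $x_1\ge0$ precedes a run of negative terms, and put
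$y=x_0+0.054$. Then $y^2\le1.7825$ and
\[
x_2\ge-1.79357+y^2(3.565-y^2)+0.3y\ge-1.8001 .
\]
If $x_2\ge-1.64$, then $x_3\ge-1.29$. Otherwise $x_1\ge1.619$, so
$x_0\ge-0.459$ and $x_1^2\ge1.262-x_2$, whence $x_3\ge-1.316$. If $x_3<0$
then $x_4\ge-0.872$, and if also $x_4<0$ then $x_5\ge0.24$. This gives the
lower bound and the last assertion. Now \eqref{eq:F} follows
from~\eqref{eq:chain}.
\end{proof}

\subsection{The maximal width}

\textbf{Suppose from now on that no pseudo-orbit leads from some $z\in X$ to
$z_*$.} Follow a pseudo-orbit from $z_*$ to $z$, and then the true orbit of
$z$. We alter the resulting chain by inserting, at least two steps after $z$,
finitely many \emph{kicks} $e_n$ subject to
\[
|e_n|\le\delta:=5.59\cdot10^{-5},\qquad e_ne_{n+1}=0 .
\]
Only these chains are considered below. Each of them comes from a
pseudo-orbit through $z$, continued by the points
$(x_n,\,bx_{n-1}+e_n/2)/1.4$, whose jumps are at most $\delta/2.8<h$. Hence
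none of them converges to $\alpha$.

Let $w_n$ be the length of the range of $x_n$ over the chains with
$e_{n-1}=0$. Choose a late time at which $w_n$ is close to its upper limit,
and call it $0$. With $W=\sup_{n\ge-4}w_n$ we may assume
\begin{equation}
\label{eq:max}
W\le1.0001\,w_0 .
\end{equation}
Any two chains differ by at most $W+2\delta$ at each time $n\ge-4$. Also
$W\ge2\delta$. Indeed, by \eqref{eq:F} the unkicked chain has
$|x_{n+1}|\ge1/2$ for some $n\ge0$, and the kicks $e_n=\pm\delta$ give
$w_{n+2}\ge4\delta|x_{n+1}|$.

Let $\cK$ be the family of chains with $e_{-1}=e_1=0$ and $e_n=0$ for
$n\ge3$. The kicks $e_0,e_2$ are free. The admissible kicks form a compact
star-shaped set, so $\cK$ is path connected. On $\cK$ the term $x_0$ ranges
over an interval $[l,r]$ of length $w_0$.

\subsection{A barrier}

Put $L_n=x_{n+1}-0.16x_n$. Call a chain \emph{low} at time $n$ if $x_n\ge0$
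and $L_n\le0.72$, and \emph{high} if $x_n\le0$ or $L_n\ge0.76$.

\begin{lemma}
\label{lem:barrier}
At no time $n\ge1$ does $\cK$ contain both a low and a high chain.
\end{lemma}

\begin{proof}
Join two such chains by a path in $\cK$; if $n=1$, set $e_2=0$ throughout.
Since $x_n=0$ implies $L_n\ge0.859$, a subpath crosses the strip $x_n\ge0$,
$0.72\le L_n\le0.76$, from one edge to the other. We have
\[
L_{n+1}=2.13530625-(x_{n+1}-0.8575)^2-1.875L_n .
\]
This is $<0.72$ on the edge $L_n=0.76$. It is $>0.76$ on the edge $L_n=0.72$,
where $0.72\le x_{n+1}\le1.008$. So a smaller subpath crosses the strip at
time $n+1$, and so on. Some chain therefore stays in the strip for ever. For
large $j$ it has $x_j+\alpha\ge1.6$, and thus
$1.6|x_j-\alpha|\le|x_{j+1}-\alpha|+0.3|x_{j-1}-\alpha|$. It converges to
$\alpha$, a contradiction.
\end{proof}

\subsection{Differences of chains}
\label{sec:diff}

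For two solutions $x,x'$ of \eqref{eq:chain}, put $u_n=x_n-x_n'$,
$t_n=x_n+x_n'$ and $f_n=e_n-e'_n$. Then
\begin{equation}
\label{eq:lin}
u_{n+1}=-t_nu_n+bu_{n-1}+f_n .
\end{equation}
Given $N\ge2$ and $1\le k\le4$, define continued fractions towards the future
and the past:
\begin{align*}
q_{N-1}&=t_{N-1},& q_j&=t_j+b/q_{j+1}&&(1\le j<N-1),\\
q_{1-k}&=t_{1-k},& q_j&=t_j+b/q_{j-1}&&(1-k<j\le-1).
\end{align*}
Write
\[
K=q_1\cdots q_{N-1},\quad s_N=\frac b{q_1},\quad
\pi_j=\frac{b^j}{q_{-1}\cdots q_{-j}},\quad p=\pi_1,\quad \mu=b|\pi_{k-1}|.
\]
For $k=1$ take $p=0$ and $\pi_0=1$, and put $s_1=0$. For chains in $\cK$, or
exact orbits, \eqref{eq:lin} gives
\begin{align}
u_1+(t_0+p)u_0&=f_0+\textstyle\sum_{j=2}^{k-1}\pi_jf_{-j}
+b\pi_{k-1}u_{-k},\label{eq:past}\\
(-1)^{N-1}u_N/K&=u_1-s_Nu_0+f_2/(q_1q_2),\label{eq:future}
\end{align}
without the last term if $N=2$. Indeed, in the past $g_j=u_{j+1}+q_ju_j$
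satisfies $g_j=bg_{j-1}/q_{j-1}+f_j$. In the future $v_j=u_j-bu_{j-1}/q_j$,
with $v_N=u_N$, satisfies $v_{j+1}=-q_jv_j+f_j$.

Keep two chains of $\cK$ fixed up to time $0$. We may choose their kicks so
that $f_0=\pm2\delta$ and, if $N\ge4$, independently $f_2=\pm2\delta$; for
$N\le3$ we set $e_2=e_2'=0$. Then $|u_N|\le w_N$. In all our applications the
signs of the $q_j$ do not depend on these choices. Subtracting
\eqref{eq:future} from \eqref{eq:past}, we find that for either sign there
are kicks for which
\begin{equation}
\label{eq:fold}
\pm(t_0+p+s_N)u_0+\eta\ \le\ \frac{w_N}{|K|}+\mu W,
\qquad
\eta=2\delta\Big(1-\mu-\sum_{j=2}^{k-1}|\pi_j|+\frac1{|q_1q_2|}\Big).
\end{equation}
The last term of $\eta$ is omitted for $N\le3$. We shall always have
$\mu\le0.3$ and $\sum_{j\ge2}|\pi_j|\le0.05$, so that $\eta>0$.

We need lower bounds for $|K|$. Suppose that the signs of the $t_j$ are known
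and $|t_j|\ge\tau_j$. Put $\tilde\tau_{N-1}=\tau_{N-1}$. Put
$\tilde\tau_j=\tau_j$ if $t_jt_{j+1}>0$, and
$\tilde\tau_j=\tau_j-b/\tilde\tau_{j+1}$ otherwise. These numbers, and their
analogues for the past, are positive wherever they are used below. By
induction $q_j$ has the sign of $t_j$ and $|q_j|\ge\tilde\tau_j$, also for
every smaller value of $N$. Now $K$ is the continuant of $t_1,\dots,t_{N-1}$,
and $\partial K/\partial t_j$ is the product of the continuants of the terms
before and after $t_j$. Hence $|K|$ increases with each $|t_j|$, and
\begin{equation}
\label{eq:P}
|K|\ge P_N,\qquad P_0=0,\quad P_1=1,\quad P_{j+1}=\tau_jP_j\pm bP_{j-1},
\end{equation}
where $\pm$ is the sign of $t_{j-1}t_j$.

\begin{remark}
\label{rem:chord}
Suppose that $N\ge8$, that $t_{N-3},t_{N-2},t_{N-1}$ are positive, and that
$x_{N-2},x'_{N-2}\in[m,M]$. By concavity in \eqref{eq:chain}, the point
$(t_{N-2},t_{N-1})$ lies on or above the segment with ends
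\[
(2y,\ 2.8-2y^2+b\tau_{N-3}),\qquad y=m,\ M .
\]
Along this segment $P_N$ is concave. So $|K|$ is at least the smaller of the
two values obtained by using these ends as $(\tau_{N-2},\tau_{N-1})$.
\end{remark}

\section{Chains near the folds}
\label{sec:fold}

\subsection{Four types}

\begin{definition}
A chain of $\cK$ with $x_{-1}>0$ and $-0.32\le x_0\le0.1$ has \emph{type} $A$
if $x_{-2}>0$, and type $B$ if $x_{-2}<0$. A chain with $x_{-1}<0$ and
$|x_0|\le0.67$ has type $C$ if $x_{-2}<0$, and type $D$ if $x_{-2}>0$.
\end{definition}

Table~\ref{tab:types} assigns to each type an approximate critical point $c$.
We write $\xi=x_0-c$. There are three subtypes: $A^*$ is type $A$ with
$0.4\le x_{-4}\le0.6$, $C^*$ is type $C$ with $|\xi|\le0.2$, and $D^*$ is
type $D$ with $|\xi|\le0.23$. A \emph{signed bound} $m$ for a term means that
the term has the sign of $m$ and modulus at least $|m|$.

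\begin{table}[htbp]
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lrcllll}
\hline
&$c$&$k$&$x_{-1},\dots,x_{1-k}$&$x_{-k}$&$R_{-1}$&$[V^-,V^+]$\\
\hline
$A$&$-.0966$&4&$1.18,\ .42,\ .52$&$[-1.2,.92]$&$1.2905,\ 1.2992$&$[1.7777,1.7805]$\\
$A^*$&$-.0966$&4&$1.18,\ .42,\ .52$&$[.4,.6]$&$1.2973,\ 1.2982$&$[1.77978,1.7802]$\\
$B$&$-.1175$&4&$1,\ -.76,\ 1.39$&$[-.74,.74]$&$1.1212,\ 1.1254$&$[1.72248,1.72389]$\\
$C$&$.026$&3&$-.43,\ -1.13$&$[-1.801,1.783]$&$-.984,\ -.9302$&$[1.1039,1.1205]$\\
$C^*$&$.026$&4&$-.79,\ -1.47,\ 1.52$&$[-.65,.65]$&$-.9319,\ -.9302$&$[1.1196,1.12042]$\\
$D$&$-.0095$&3&$-1.03,\ 1.13$&$[-1.801,1.783]$&$-1.4,\ -1.362$&$[.9798,.9915]$\\
$D^*$&$-.0095$&3&$-1.28,\ 1.58$&$[-.49,.29]$&$-1.3849,\ -1.3769$&$[.98435,.98693]$\\
\hline
\end{tabular}
\smallskip
\caption{The types. The last two columns are explained in
Section~\ref{sec:encl}.}
\label{tab:types}
\end{table}

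\begin{lemma}
\label{lem:types}
In both regions of the definition $x_{-2}\ne0$. The signed bounds for
$x_{-1},\dots,x_{1-k}$ and the ranges of $x_{-k}$ in Table~\ref{tab:types}
hold.
\end{lemma}

\begin{proof}
Each step is a substitution in \eqref{eq:chain}, \eqref{eq:T} or
\eqref{eq:F}. In the first region $0.99\le x_{-1}\le1.3802$. We claim that
$x_{-3}>0$. Otherwise $y=x_{-2}$ satisfies $|y|\le0.641$, so
$x_{-3}\le-0.466$ and $|y|\le0.52$. From $x_{-3}\le-\sqrt{0.859-y}$ and
$x_0\le0.1$ we get
\[
1.14+0.14\min(y,0)\le x_{-1}\le1.123+0.2\max(y,0)-y^2,
\]
which has no solution. So $x_{-3}>0$, and $x_{-1}\le1.3802$ excludes
$x_{-2}=0$.

We now use $|x_{-4}|\le\sqrt{1.935-x_{-3}}$. For type $A$ we obtain in turn
$x_{-1}\ge1.14$, $x_{-2}\le0.855$, $x_{-3}\ge0.356$, $x_{-2}\ge0.355$,
$x_{-1}\ge1.185$, $x_{-3}\le1.138$, $x_{-2}\le0.746$, $x_{-3}\ge0.526$ and
$x_{-2}\ge0.42$. If $x_{-4}\ge0.92$, then $x_{-3}\ge0.964$, contrary to
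\eqref{eq:T}. For type $B$ we obtain $1\le x_{-1}\le1.312$, $x_{-3}\ge0.926$,
$x_{-2}\le-0.604$, $x_{-3}\ge1.209$, $x_{-1}\le1.241$, $x_{-2}\le-0.722$,
$x_{-3}\ge1.366$, $x_{-1}\le1.227$, $x_{-2}\le-0.763$ and $x_{-3}\ge1.39$.

In the second region \eqref{eq:F} gives $x_{-1}\le-0.43$ and
$|x_{-2}|\ge1.13$, and for type $D$ it follows that $x_{-1}\le-1.03$. For
$C^*$ we have $x_0<0.24$, so $x_{-3}\ge0$ by Lemma~\ref{lem:bounds}, and the
listed bounds follow in order. For $D^*$, alternate substitution gives the
lower bounds $1.37$, $1.56$, $1.58$ for $x_{-2}$ and $1.26$, $1.283$,
$1.2858$ for $|x_{-1}|$. The range of $x_{-3}$ then follows from
\[
\sqrt{2.685+0.3x_{-3}}\le x_{-2}\le1.78-0.108x_{-3}-x_{-3}^2 .\qedhere
\]
\end{proof}

\subsection{Enclosures}
\label{sec:encl}

An \emph{orbit} is a solution of \eqref{eq:chain} with all $e_n=0$. Each line
of Table~\ref{tab:types} specifies two orbits $R$ by $R_0=c$ and the two
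values of $R_{-1}$. Backward iteration shows that they have the signs of the
type, and that their terms $R_{-k}$ lie on opposite sides of the range of
$x_{-k}$. The interval $[V^-,V^+]$ contains both values of $R_1$, with a
margin of at least $1.05\delta$ for the kicks. Whenever terms $x_n$ with
$n\ge4$ are enclosed below, the margin is at least
$\delta(1.05+1/|q_1q_2|)$.

Fix a type and $d\ge0.01$. We construct intervals $J_n(d)$ which contain
$x_n$ for every chain of this type with $|\xi|\le d$.

\begin{lemma}
\label{lem:past}
For $2\le j<k$, the term $x_{-j}$ is within $0.4d$ of the interval between
the two values of $R_{-j}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:lin} to $x-R$, and solve for $u_{-1},\dots,u_{1-k}$ by
Cramer's rule. In $u_{-j}$ the coefficient of $u_0=\xi$ has modulus
$1/|q_{-1}\cdots q_{-j}|$. By the signed bounds this is at most $0.37$, and
the kicks contribute at most $2\delta$. The coefficient of $u_{-k}$ is a
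power of $b$ times a ratio of continuants, up to a fixed sign. Its sign thus
depends only on the type, whereas $u_{-k}$ has opposite signs for the two
orbits $R$.
\end{proof}

This defines $J_{-j}$ for $2\le j<k$. We obtain $J_{-1}$ from
$x_{-1}^2=1.4+bx_{-2}-x_0$. For the future, let $Y(y)$ be the orbit with
$Y_0=c$ and $Y_1=y$.

\begin{lemma}
\label{lem:future}
Let $n\in\{1,2\}$ or $n\ge4$. Suppose that $|2c+p+s_n|\le E_n$ whenever
$t_j\in2J_j$ for $-k<j<n$, $j\ne0$. Let
\[
y^-\le V^--\xi^2-E_n|\xi|,\qquad y^+\ge V^+-\xi^2+E_n|\xi|,
\]
and suppose that $Y_j(y^\pm)\in J_j$ for $1\le j<n$. Then $x_n$ lies between
$Y_n(y^-)$ and $Y_n(y^+)$.
\end{lemma}

\begin{proof}
In \eqref{eq:past} for $x-R$ we have $t_0=2c+\xi$, and the last term has
opposite signs for the two orbits $R$. So $x_1+(2c+p)\xi+\xi^2$ is at most
one value of $R_1$ for one admissible $p$, and at least the other value for
another admissible $p$, up to an error of $1.05\delta$. Hence the right side
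of \eqref{eq:future} is nonpositive for $x-Y(y^+)$ and nonnegative for
$x-Y(y^-)$. The sign of $K$ is the same in both cases. For $n=1$ the
conclusion follows without \eqref{eq:future}.
\end{proof}

To define $J_n$ we take
\begin{equation}
\label{eq:y}
y^-=V^--d^2-E_nd,\qquad y^+=V^++E_n^2/4 .
\end{equation}
We do this for $n=1$ and $n=2$, obtain $J_3$ directly from \eqref{eq:chain},
and use one common value of $E_n$ for $n\ge4$. If necessary $J_1,J_2$ are
enlarged to contain the terms of these last two orbits. Thus all the $J_n$
with $n\ge4$ come from iterating just two points. By \eqref{eq:future}, an
orbit $Y(y)$ with $y^-\le y\le y^+$ also stays in the $J_n$.

\section{Numerical estimates}
\label{sec:num}

\subsection{General strategy}

Each row of Table~\ref{tab:main} concerns two chains of one type, with
$|\xi|\le d$ and $|\xi'|\le d'$. It lists signed bounds $m_1,\dots,m_{N-1}$
for the intervals $J_j(d)$, and asserts that
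\begin{equation}
\label{eq:row}
|2c+p+s_N|\le E,\qquad \mu\le\bar\mu,\qquad |K|\ge\Lambda .
\end{equation}
These follow from $t_j\in J_j(d)+J_j(d')$, where $J_j(d')$ comes from the row
of radius $d'$ with the same letter, and $k$ is that of the row itself. In
particular $\Lambda$ comes from \eqref{eq:P} with
$\tau_j=|m_j(d)|+|m_j(d')|$. For $N\ge5$ the listed $E$ also serves as $E_n$
in \eqref{eq:y}, for $4\le n\le N$, except in four rows where $E_4$ is given
in parentheses. The last column is explained in Section~\ref{sec:end}.

\begin{table}[htbp]
\scriptsize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllrlllll}
\hline
&$d$&$d'$&$N$&$m_1,\dots,m_{N-1}$&$E$&$\bar\mu$&$\Lambda$&$S\le$\\
\hline
$A$&.21&.21&4&$1.713,\,-1.624,\,-.702$&.014&.0022&16.2&.078\\
&\textbf{.085}&.064&5&$1.762,\,-1.761,\,-1.168,\,-.503$&.0055&.0018&36.8&.064\\
&.064&.064&9&$1.767,\,-1.773,\,-1.209,\,-.604,\,.307,\,.768,\,.380,\,.609$&.0045&.0018&$106^\dagger$&.027\\
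&.028&.028&9&$1.774,\,-1.785,\,-1.254,\,-.716,\,.307,\,.925,\,.380,\,1.191$&.003&.0017&$159^\dagger$&.019\\
$A^*$&.037&.037&9&$1.775,\,-1.791,\,-1.273,\,-.764,\,.325,\,.983,\,.404,\,1.377$&.0025&.0012&$204^\dagger$&\\
\hline
$B$&.2&.2&3&$1.661,\,-1.452$&.024&.0012&9.3&.133\\
&\textbf{.135}&.08&8&$1.690,\,-1.532,\,-.431,\,.474,\,.709,\,.590,\,.356$&.015&.0011&32.2&.080\\
&.08&.08&8&$1.708,\,-1.577,\,-.571,\,.474,\,.871,\,.590,\,.990$&.009&.001&$74^\dagger$&.039\\
&.04&.04&8&$1.717,\,-1.595,\,-.628,\,.474,\,.937,\,.590,\,1.221$&.0045&.001&$90^\dagger$&.029\\
&.029&.029&8&$1.718,\,-1.598,\,-.638,\,.474,\,.947,\,.590,\,1.253$&.0035&.001&$93^\dagger$&.028\\
\hline
$C$&.53&.3&4&$.708,\,.139,\,.881$&.092&.0083&$3.4^\ddagger$&.395\\
&.4&.2&5&$.877,\,.146,\,1.311,\,-.215$&.058 (.084)&.0063&4.41&.292\\
&.3&.2&5&$.970,\,.148,\,1.507,\,-.801$&.047 (.061)&.0059&6.87&.199\\
$C^*$&.2&.107&5&$1.054,\,.150,\,1.645,\,-1.267$&.023 (.031)&.0005&9.9&.125\\
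&.125&.067&5&$1.089,\,.151,\,1.685,\,-1.407$&.013 (.0175)&.0005&10.9&.106\\
&.107&.067&9&$1.096,\,.151,\,1.692,\,-1.429,\,-.133,\,.862,\,.451,\,1.338$&.015&.0005&20&.066\\
&\textbf{.067}&.04&12&$1.107,\,.151,\,1.703,\,-1.463,\,-.230,\,.862,\,.506,\,1.338,$&.0095&.0005&73&.038\\
&&&&\quad$-.221,\,1.620,\,-1.361$&&&&\\
&.04&.04&13&$1.113,\,.151,\,1.708,\,-1.477,\,-.269,\,.862,\,.537,\,1.338,$&.0065&.0005&126&.0234\\
&&&&\quad$-.221,\,1.701,\,-1.595,\,-.634$&&&&\\
\hline
$D$&.56&.28&4&$.575,\,.403,\,.457$&.071&.0046&$3.4^\ddagger$&.370\\
&.37&.23&4&$.787,\,.411,\,1.102$&.037&.004&4.71&.254\\
&.28&.23&4&$.860,\,.412,\,1.284$&.029&.004&5.21&.225\\
$D^*$&.23&.115&6&$.899,\,.422,\,1.369,\,-.360,\,1.253$&.024&.0036&11.8&.113\\
&.115&.06&9&$.955,\,.422,\,1.474,\,-.661,\,1.254,\,-.407,\,1.216,\,-.313$&.01&.0034&33&.044\\
&\textbf{.06}&.04&9&$.972,\,.422,\,1.499,\,-.731,\,1.254,\,-.407,\,1.491,\,-.989$&.005&.0033&71&.040\\
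&.04&.04&9&$.977,\,.422,\,1.505,\,-.746,\,1.254,\,-.407,\,1.535,\,-1.108$&.0035&.0033&78&.036\\
&.036&.036&13&$.978,\,.422,\,1.506,\,-.748,\,1.254,\,-.407,\,1.541,\,-1.125,$&.003&.0032&$150^\dagger$&.0228\\
&&&&\quad$.151,\,.708,\,.480,\,.452$&&&&\\
\hline
\end{tabular}
\smallskip
\caption{The estimates \eqref{eq:row}. Entries marked $\dagger$ use
Remark~\ref{rem:chord}; those marked $\ddagger$ come from \eqref{eq:34}.
The bold radius of each type is denoted by $d_*$.}
\label{tab:main}
\end{table}

\subsubsection{A sample row}
Take type $B$ and $d=0.029$. Lemma~\ref{lem:past} gives
$J_{-3}\subset[1.405,1.595]$, $J_{-2}\subset[-0.8806,-0.8244]$ and
$J_{-1}\subset[1.1064,1.1399]$, so $0.1428\le p\le0.1487$. With $E_1=0.0922$
and $E_2=0.0053$ we get $J_1\subset[1.7189,1.7261]$ and
$J_2\subset[-1.608,-1.5987]$. For $4\le n\le8$ we have
$0.0889\le s_n\le0.0898$, so $E=0.0035$ is admissible. The orbits with
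$y^-=1.72153$ and $y^+=1.72395$ have the following terms $Y_4,\dots,Y_8$, to
four places:
\begin{equation}
\label{eq:B}
\begin{array}{rrrrr}
0.5106,&0.9472,&0.6559,&1.2539,&0.0245;\\
0.4742,&0.9753,&0.5909,&1.3434,&-0.2274.
\end{array}
\end{equation}
In \eqref{eq:P} we find $P_5=10.69\ldots$ and $P_6=24.65\ldots$. The ends
$(1.18,2.672)$ and $(1.312,2.507)$ in Remark~\ref{rem:chord} give $P_8>93$
and $P_8>96$.

\subsubsection{The last row}
The last row of the table needs two cases. If $t_9\ge0.55$,
Remark~\ref{rem:chord} with $\tau_9=0.55$ and $[m,M]=[0.48,1.078]$ gives
$|K|>167$. Otherwise both chains have $x_9\le0.399$. Since $x_8\ge-1.317$,
they have $x_{10}\ge0.845$ and $x_{11}\le0.806$. The same remark with
$\tau_{10}=1.69$ and $M=0.806$ gives $|K|>150$.

\subsection{Locating the widest family}

\begin{lemma}
\label{lem:cut}
Suppose that $\cK$ contains a chain of type $A$ or $B$ with $|\xi|\le0.02$,
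or one of type $C$ or $D$ with $\xi=0$. Then all chains of $\cK$ have this
type and satisfy $|\xi|<d_*$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:future} gives the following bounds.
\[
\begin{array}{ccll}
\text{type}&n&\text{the given chain}&\text{a chain with }|\xi|=d_*\\ \hline
A&5&x_5\le0.52,\ x_6\ge0.92&x_5\ge0.64,\ x_6\le0.80\\
B&4&x_4\le0.52,\ x_5\ge0.94&x_4\ge0.68,\ x_5\le0.78\\
C&13&x_{13}<0&x_{13}\ge0.78,\ x_{14}\le0.81\\
D&9&x_9\le0.44,\ x_{10}\ge0.84&x_9\ge0.51,\ x_{10}\le0.79
\end{array}
\]
For the given chain we use the smallest row of type $A$ or $B$, and the row
$d_*$ with $y^-=V^-$ for $C^*$ or $D^*$. For the last column we use the row
$d_*$ with $y^+=V^+-d_*^2+Ed_*$. For $A$ and $D^*$ the $E$ of that row is
also admissible as $E_{N+1}$. For $C^*$ the lemma gives $x_{11}\le-1.698$,
$x_{12}\le-0.964$ in the first case, and $x_{11}\ge-1.518$,
$-0.4\le x_{12}\le0.034$ in the second; we then apply \eqref{eq:chain}.

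At time $n$ the given chain is high, and a chain of the same type with
$|\xi|=d_*$ would be low. So there is none, by Lemma~\ref{lem:barrier}. The
chains of this type with $|\xi|<d_*$ therefore form an open and closed subset
of $\cK$.
\end{proof}

\begin{lemma}
\label{lem:locate}
All chains of $\cK$ have a common type. For $A$ or $B$ we have
$[l,r]\subset[-0.3,0.07]$. For $C$ or $D$ we have $-0.47\le l+r\le0.54$, and
any two chains of $\cK$ satisfy
\begin{equation}
\label{eq:34}
t_1t_2t_3+b(t_1+t_3)\ge3.4 .
\end{equation}
\end{lemma}

\begin{proof}
Take chains with $x_0=r$ and $x_0'=l$, so that $u_0=w_0$ and $t_0=l+r$. We
use \eqref{eq:fold} without $\eta$; the factor in \eqref{eq:max} is absorbed
by the rounding. Without kicks at time $0$, \eqref{eq:lin} gives
$|t_0|\le1.61$, because $|u_1|\le W$ and $|u_{-1}|\le2W$.

\emph{Step 1: no chain is high at time $1$.} Otherwise none is low, and every
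chain satisfies
\[
0.982+0.108x_0-x_0^2\le x_1<\sqrt{0.6864+0.3x_0}-0.08\le0.749+0.181x_0 .
\]
The first inequality comes from $x_{-1}\ge-\sqrt{1.935-x_0}$. Hence $l>0.44$
or $r<-0.52$.

If $l>0.44$, then $t_1\ge1.964+0.108t_0-0.44^2-(t_0-0.44)^2$. This gives
$(t_0-0.3)t_1>0.75$ for $0.88\le t_0\le1.61$; by log-concavity it suffices to
check the ends. But \eqref{eq:fold} with $k=1$, $N=2$ gives
$(t_0-0.3)t_1<0.71$.

If $r<-0.52$, then $x_{-1}$ has constant sign by \eqref{eq:F}. If it is
positive, then $x_1\ge1.75-x_0^2$, so $x_0<-1$ and $|t_0|>2$. If it is
negative, then $|t_{-1}|u_{-1}=u_0-bu_{-2}>0$, so without kicks
$u_1>1.04w_0>W$. Both are impossible.

Thus $x_1>g(x_0):=\sqrt{0.6464+0.3x_0}-0.08$ on $\cK$. This excludes
$|x_{-1}|\le0.2$, which would give $x_0\ge0.819$ and $x_1\le0.79$. So
$x_{-1}$ has constant sign. In the remaining steps $k=2$, that is,
$p=0.3/t_{-1}$ and $\mu=0.09/|t_{-1}|$.

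\emph{Step 2: the case $x_{-1}>0$.} If $-0.1\in[l,r]$, apply
Lemma~\ref{lem:cut}. Otherwise we have
\[
t_1\ge2.79-(t_0+0.1)^2+bt_{-1}-2\delta,\qquad
T:=-t_2\ge t_1^2/2-2.8-bt_0 .
\]

Let $r<-0.1$. Then $x_{-1}\ge0.979$, $|x_{-2}|\le0.978$, and so
$x_{-1}\ge1.09$. Thus $p+\mu\le0.18$, and \eqref{eq:past} without kicks gives
$|t_0|\le1.23$. For $N=2$ and $N=3$, \eqref{eq:fold} gives
\[
|t_0|\le0.18+\frac{1.3}{t_1},\qquad
|t_0|\le0.18+\frac{1+0.3T}{t_1T-0.3}.
\]
One use of the first and two of the second reduce the bound on $|t_0|$ to
$0.79$, $0.51$ and $0.4$. Hence $l\ge-0.3$.

Let $l>-0.1$. Then $t_1\ge2g(-0.1)>1.41$, and $p-\mu>0.08$ by \eqref{eq:T}.
Now \eqref{eq:fold} gives
\[
t_0\le\frac{0.7}{t_1}-0.08,\qquad t_0\le\frac{1-0.3T}{t_1T-0.3}-0.08 .
\]
With $t_{-1}\ge2\sqrt{0.859-r}$, the same three uses bound $t_0$ by $0.42$,
$0.13$ and $-0.03$. Hence $r\le0.07$. In both cases the type is constant by
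Lemma~\ref{lem:types}.

\emph{Step 3: the case $x_{-1}<0$.} Here
$g(x_0)<x_1\le1.4-x_0^2-0.3\sqrt{\max(0.859-x_0,0)}+\delta$. This forces
$|x_0|<0.67$ and $x_1>0.587$. On that interval
$\sqrt{0.859-x}\ge0.926-0.54x-0.3x^2$, so
\[
x_1\le1.123+0.162x_0-0.91x_0^2\le1.126+0.133x_0-0.01x_0^2
\le\sqrt{1.27+0.3x_0}.
\]
Thus $x_1\le1.131$ and $x_2\ge0.13$. Also $x_2\le0.9$, since otherwise
$x_1<0.838$ and the chain is high at time $1$. We have
$x_1\ge\sqrt{1.199-x_2}$. Taking chords over $[0.13,0.9]$ gives
$x_1\ge1.11-0.63x_2$ and then $x_3\ge1.84-1.21x_2$. So
\[
0.26\le t_2\le1.8,\qquad t_1\ge2.22-0.63t_2,\qquad t_3\ge3.68-1.21t_2 .
\]
The resulting lower bound for the left side of \eqref{eq:34} is concave in
$t_2$ on this interval and exceeds $3.42$ at both ends. This proves
\eqref{eq:34}. The same ranges give $0.095\le s_4\le0.23$, so
\eqref{eq:fold} with $N=4$ yields
\[
-0.525+0.21/|t_{-1}|\le t_0\le0.2+0.39/|t_{-1}| .
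\]
By \eqref{eq:F}, $0.869\le|t_{-1}|\le3.23$, and so $-0.47\le t_0\le0.65$.
Then $l\le0.325$, which improves the bounds to $|t_{-1}|\ge1.165$ and
$t_0\le0.54$. Again the type is constant by Lemma~\ref{lem:types}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:return}}
\label{sec:end}

Let $c$ belong to the common type of $\cK$. Choose $x\in\cK$ with $x_0$ at an
end of $[l,r]$ farthest from $c$. If $c\notin(l,r)$, choose $x'$ with $x'_0$
at the other end (\emph{case I}). Otherwise choose $x'$ with $x_0'=c$
(\emph{case II}). Put $S=|\xi|+|\xi'|=|t_0-2c|$. Then
\[
|u_0|\le|\xi|\le S,\qquad |\xi'|\le S/2 .
\]
In case I we have $|u_0|=w_0$, and in case II $|u_0|\ge w_0/2$. If a row of
Table~\ref{tab:main} applies, then \eqref{eq:fold} and \eqref{eq:row} give
\begin{equation}
\label{eq:kappa}
(S-E)|u_0|+\eta\le\kappa w_0,\qquad
\kappa=\frac{w_N/\Lambda+\bar\mu W}{w_0}
\le\Big(\frac1\Lambda+\bar\mu\Big)\frac W{w_0}.
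\end{equation}
So $S\le E+\kappa$ in case I, and $S\le E+2\kappa$ in both cases. Moreover
$u_0^2-(E+2\kappa)|u_0|+\eta\le0$, and hence
\begin{equation}
\label{eq:sqrt}
E+2\kappa\ge2\sqrt\eta .
\end{equation}

By \eqref{eq:max}, the last column of Table~\ref{tab:main} bounds $E+\kappa$
when $d>d_*$, and $E+2\kappa$ when $d\le d_*$. In case I the first row of the
type applies, by Lemma~\ref{lem:locate}. In case II the row $d_*$ applies, by
Lemma~\ref{lem:cut}. Each bound on $S$ is at most $\min(d,2d')$ for the next
row. We therefore reach the smallest row of the type, leaving $A^*$ aside for
now.

In these final rows, and in the row $A^*$, we have
$\mu+\sum_{j\ge2}|\pi_j|\le0.06$. Also $1/|q_1q_2|\ge0.06$ for $A$ and $B$,
and $1/|q_1q_2|\ge0.4$ for $C$ and $D$. Consequently
\[
2\sqrt\eta>0.021\quad\text{for $A$, $B$},\qquad
2\sqrt\eta>0.024\quad\text{for $C$, $D$}.
\]
The final bounds $0.019$, $0.0234$ and $0.0228$ for $A$, $C$ and $D$
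contradict \eqref{eq:sqrt}.

It remains to treat type $B$, whose fold lands on the fold $A$ after eight
iterates. Here $W\le1.0001\cdot2\cdot0.029$, so $W+2\delta<0.059$. If
$w_8\le0.7W$, then
\[
E+2\kappa\le0.0035+2.0002\,(0.7/93+0.001)<0.021,
\]
contrary to \eqref{eq:sqrt}. Hence $w_8>0.7W$.

Define the family $\cK$ afresh at time $8$. It contains the old family. By
\eqref{eq:B} and the bound on $W$, all its chains have
$-0.29\le x_8\le0.09$ and $0.4\le x_4\le0.6$. By \eqref{eq:F},
Lemma~\ref{lem:types} and connectedness, they have $x_7>0$ and $x_6>0$. After
moving the origin of time to $8$, they are thus of type $A^*$ with
$|\xi|\le0.21$. Choose a new pair as above. Inequalities \eqref{eq:kappa} and
\eqref{eq:sqrt} hold for it, now with $W/w_0<1/0.7$.

In case II we have $S\le W<0.064$. In case I the first row of type $A$ gives
$S\le0.106$. We may then use that row with $d'=0.064$, for which
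\eqref{eq:P} gives $\Lambda=23$, and obtain $S\le0.08$. The second row then
gives $S\le0.047$. In both cases the third row applies and gives
$S\le0.037$. Finally the row $A^*$ gives
\[
E+2\kappa\le0.0025+2\,(1/204+0.0012)/0.7<0.020,
\]
contrary to \eqref{eq:sqrt}. This proves Proposition~\ref{prop:return}, and
with it Theorem~\ref{thm:main}.\qed

\section{Final remarks}

The proof is not free of arithmetic. Apart from the estimates written out in
the text, it rests on the two tables. Each of the $26$ rows of
Table~\ref{tab:main} takes on the order of a hundred operations with short
decimals. The tables were computed by hand, and no program is part of the
proof.

The method of \cite{LP} has the advantage that it applies unchanged to other
maps, whereas our constants are fitted to the classical parameters and to the
resolution $10^{-5}$. The statement of \cite[Theorem 3]{LP} asserts the
existence of a suitable set $X$. Ours is defined dynamically, and we do not
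claim that it coincides with the union of boxes computed there.

\end{document}
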